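\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}

\title{GAUGE GLASSES, MOBILE DEFECTS\\ AND THE VOGEL--FULCHER LAW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instanton computations predict that the logarithm of the relaxation time of a $D$-dimensional glass grows as $(T-T_c)^{-(D-1)}$. I study a nearest neighbour spin glass with gauge group $S(p)$ and Gaussian couplings, taking $p$ large at fixed $T>T_c$. I prove that the instanton exponent is correct in small samples and wrong in the thermodynamic limit, where rare defects travel through the system and relax it. Matching upper and lower bounds give the exponent $D-2$ for $D\ge3$, and a logarithm for $D=2$. In three dimensions this is the classical Vogel--Fulcher law.
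\end{abstract}

\section{Introduction}

This paper concerns the exponent in the generalised Vogel--Fulcher law. For spin glasses with the non Abelian gauge group $S(p)$, Parisi \cite{P} argued that the characteristic time is set by the nucleation of a critical droplet, so that
\begin{equation}\label{old}
\ln t_c\propto (T-T_c)^{-(D-1)} .
\end{equation}
Later replica computations gave the same power \cite{F1,F2,DSW}. In three dimensions it differs from the empirical law \cite{VF}, whose exponent is one. The general rigorous bounds \cite{MS}, $c\ell\le t_c\le\exp(C\ell^D)$ in terms of a point-to-set length $\ell$, are too far apart to decide the question.

I determine the exponent in a gauge glass with many states per site, which is the regime where an instanton computation should be most reliable. In infinite volume it is $D-2$. The main point is the upper bound, which needs a mechanism of relaxation faster than nucleation.

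The second section contains the model and the result. In the third I draw some consequences of gauge invariance, and in the fourth I introduce a way of counting families of configurations. The fifth section gives the lower bounds. In the sixth I construct the mobile defects, and in the seventh I deduce the upper bounds. The last section compares the result with theories of real glasses.

\section{The Model}

Consider a periodic cubic lattice of side $L$ in dimension $D\ge2$, with origin $o$ and spins $\s_i\in\{1,\dots,p\}$. Each link $e=\{i,k\}$ carries a $p\times p$ matrix $J_e$. All the entries are independent standard Gaussians. Write $J_e(\s)=J_e(\s_i,\s_k)$ and put
\begin{equation}
H[\s]=-\theta\sum_e J_e(\s),\qquad \theta=\sqrt{2\ln p}.
\end{equation}
This is the lattice random energy model of \cite{CFP}. It is obtained from the model of \cite{P} by using Gaussian matrices in place of permutation matrices, and it has the same gauge group.

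Let $\pi$ be the Gibbs measure at $\beta=1/T$, and $Z$ the partition function. The symbols $P$ and $\E$ refer to the couplings, the Gibbs measure and any further randomness together. Put
\begin{equation}
T_c=\sqrt D,\qquad \delta=1-D\beta^2=1-T_c^2/T^2 .
\end{equation}
We shall see that for $T>T_c$ the entropy per site is $(\delta+o(1))\ln p$. Thus $T_c$ is the Kauzmann temperature at large $p$.

The dynamics is the heat bath: each spin is redrawn at rate one from its conditional law. Starting from equilibrium, define
\[
q(t)=P\big(\s_o(t)=\s_o(0)\big),\qquad t_c=\inf\{t:q(t)\le\tfrac12\},\qquad
\Delta=\frac{\ln t_c}{\ln p}.
\]
The function $q$ is non increasing, by reversibility. Finally let
\[
\Phi=\delta^{-(D-2)}\quad(D\ge3),\qquad \Phi=\ln(1/\delta)\quad(D=2).
\]

\begin{theorem}
There are positive constants $c,C,\delta_0$, depending only on $D$, such that the following holds for $0<\delta\le\delta_0$ and all $p\ge p_0(D,\delta)$.
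\begin{itemize}
\item[(a)] In large samples, $L\ge p^{C\Phi}$, we have
\begin{equation}\label{new}
c\,\Phi\le\Delta\le C\,\Phi .
\end{equation}
\item[(b)] In small samples, $\delta^{-D}\le L\le p^{c\delta^{2-D}}$, we have
\[
c\,\delta^{-(D-1)}\le\Delta\le C\,\delta^{-(D-1)} .
\]
\end{itemize}
\end{theorem}

The result has a simple heuristic explanation. Measure free energies in units of $T\ln p$. Rearranging a region of size $R$ gains an entropy $\delta R^D$ and costs a surface term of order $R^{D-1}$. This gives the length $\xi=1/\delta$ and the barrier (\ref{old}). Suppose now that the region has the energy typical of a temperature higher by a multiple of $1/R$. Its entropy then pays for its surface. Such a fluctuation costs only $R^{-2}R^D=R^{D-2}$. A nested family of these hot regions, one for each dyadic $R\le\xi$, costs about $\Phi$. It takes a very long time to create such a defect, but a large sample already contains some. The work consists in showing that they can move.

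From now on $c$ and $C$ depend only on $D$ and may change from line to line, and $\delta$ is small and fixed. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $p\to\infty$. They may depend on $\delta$ but are uniform in $L$. A quantity is \emph{negligible} if it is $O(p^{-a})$ for some $a>0$. The side of a box is counted in sites. A link \emph{touches} a set if it has at least one end in it.

\section{Gauge Invariance}

We may permute the $p$ values at any site, together with the corresponding rows or columns of the adjacent matrices. This leaves the joint law of $J$ and $\s$ unchanged. Hence the field
\[
h_e=\beta-J_e(\s)/\theta ,
\]
which measures the excess energy of a link, is independent of $\s$.

Given $\s$, the density of $J$ with respect to the Gaussian law is proportional to $e^{-\beta H[\s]}/Z$. Since $\ln Z$ is convex and increasing in $J$, two standard inequalities apply.

\begin{itemize}
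\item[(G1)] Minus the logarithm of the Lebesgue density of $J$ has Hessian at least the identity. Such a measure has Gaussian concentration \cite{Led}. For every $1$-Lipschitz function $F$ and $u>0$,
\[
P\big(F(h)\ge \E F(h)+u\big)\le e^{-u^2\theta^2/2}=p^{-u^2}.
\]
\item[(G2)] Given $\s$ and $h$, the entries not selected by $\s$ have a decreasing density with respect to the Gaussian law. Harris' inequality \cite{Har} says that increasing functions of independent variables are positively correlated. So the conditional mean of a positive increasing function of these entries is at most its Gaussian mean.
\end{itemize}

Gaussian integration by parts also gives, for $e=\{i,k\}$,
\begin{equation}\label{parts}
0\le\E h_e=\beta\,\E\sum_{a,b}\pi(\s_i=a,\s_k=b)^2\le\beta\,\E\sum_a\pi(\s_o=a)^2 .
\end{equation}

\section{Replica Diagrams}

We need to handle many configurations which share some of their spins. I combine quiet planting \cite{plant} with the calculus of extensions developed for sparse random graphs \cite{SS}.

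Fix a box $\Omega$ and spin values $\eta$ on the sites adjacent to it. Only links touching $\Omega$ are considered. A \emph{diagram} is a finite simple graph $G$ with the following data. Each vertex lies over a site of $\Omega$ or over an adjacent site, and there is exactly one vertex over each adjacent site. Each edge $f$ joins vertices over the two ends of a link, and carries an inverse temperature $b_f\in[0,\beta]$.

Subsets of $G$ always contain the vertices outside $\Omega$ and carry the induced edges. A \emph{slice} is a subset with one vertex over each site and one edge over each link. It represents one replica, and its numbers $b_e$ form its \emph{profile}. Define the entropy and the deficiency of a subset by
\begin{equation}
s(U)=|U|-\sum_{f\subset U}b_f^2,\qquad
\df(U)=\max_{X\supseteq U}\,[s(U)-s(X)] .
\end{equation}
Call $U$ \emph{closed} if $s(X)>s(U)$ whenever $X\supsetneq U$.

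A \emph{labelling} $\lambda$ gives a spin value to each vertex. It equals $\eta$ outside $\Omega$, and different vertices over the same site receive different values. Different edges therefore select different entries $J_f(\lambda)$. Under the \emph{planted law} $P_G$ the labelling is uniform, and given the labelling the entries are independent Gaussians of variance one. The entry $J_f(\lambda)$ has mean $b_f\theta$, and the unselected entries have mean zero. By gauge invariance the estimates below do not depend on $\eta$.

\begin{lemma}\label{count}
Fix $U\subseteq G$. Let $\rho$ be the density of the $P_G$-law of $(J,\lambda_U)$ with respect to $P_U$.
\begin{itemize}
\item[(i)] $P_G(\rho\le p^{\df(U)+1})=1-o(1)$.
\item[(ii)] If $U$ is closed, $\E_U|\rho-1|$ is negligible.
\item[(iii)] If $U$ is closed, two labellings drawn independently from $P_G$ given $(J,\lambda_U)$ coincide at some vertex outside $U$ with negligible probability.
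\end{itemize}
\end{lemma}

\begin{proof}
The density $\rho$ is the average, over the labellings $\lambda'$ which extend $\lambda_U$, of
\begin{equation}\label{prod}
\prod_{f\not\subset U}\exp\big(b_f\theta J_f(\lambda')-b_f^2\theta^2/2\big).
\end{equation}
Let $Y\supseteq U$ be the set of vertices $v$ whose value $\lambda_v$ is used by $\lambda'$ at some vertex over the same site. Split $\rho=\sum_Y\rho_Y$ accordingly. A given $Y$ occurs for a fraction $O(p^{-|Y\setminus U|})$ of the $\lambda'$.

For a small fixed $\eps$, let $\mathcal T$ be the event that all planted entries are within $\eps\theta$ of their means. Its complement has negligible probability. In (\ref{prod}) the factors with unplanted entries are independent and have mean one. A planted entry $J_{f'}(\lambda)$ occurs at most once, and only if $f'\subset Y$ and $f'\not\subset U$. On $\mathcal T$ its factor is at most $\exp(J_{f'}(\lambda)^2/2)\le p^{(b_{f'}+\eps)^2}$. Therefore
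\[
\E_G\,\rho_U\le1,\qquad
\E_G[\rho_Y;\mathcal T]\le O(1)\,p^{s(U)-s(Y)+O(\eps)} .
\]
Markov's inequality gives (i).

If $U$ is closed and $\eps$ is small enough, $\E_G[\rho-\rho_U;\mathcal T]=O(p^{-a})$ with $a>0$. Let $\rho'\le\rho$ be the density obtained by restricting $P_G$ to $\mathcal T$. Then $\E_U\rho'=P_G(\mathcal T)$ and
\[
\E_U\rho'^2\le\E_U\rho'\rho=\E_G[\rho;\mathcal T]\le1+O(p^{-a}).
\]
So $\E_U(\rho'-1)^2$ and $\E_U(\rho-\rho')$ are negligible, which proves (ii).

The probability in (iii) is at most $\E_G[(\rho-\rho_U)/\rho]$. This is negligible because $P_G(\rho\le p^{-a/2})\le p^{-a/2}$.
\end{proof}

Say that a set of sites $A\subseteq\Omega$ is \emph{free} for a slice if the vertices not over $A$ form a closed subset of that slice.

\begin{lemma}\label{free}
A box with all sides at least $1/\eps$ is free if $Db_e^2\le1-\eps$ on the links touching it. The union of two disjoint, non adjacent free sets is free.
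\end{lemma}

\begin{proof}
Let $A$ be the box and $X\subseteq A$ a nonempty set. We count the links which touch $X$ and have both ends in $X\cup A^c$. A row of $A$ with $j$ sites in $X$ carries at most $j$ of them along its direction, unless the whole row is in $X$. In that case it carries $j+1\le(1+\eps)j$. The total is at most $D(1+\eps)|X|$, so adding $X$ increases $s$ by at least $\eps^2|X|$. For non adjacent sets the increments add.
\end{proof}

Let $\mu$ be the planted law of a single slice with $b_e=\beta$ everywhere. Under $\mu$, the spins given $J$ follow the Gibbs measure in $\Omega$ with boundary condition $\eta$.

\begin{lemma}\label{quiet}
Let all sides of $\Omega$ be at least $1/\delta$. Condition $P$ on the spins outside $\Omega$ and on the matrices of the links not touching $\Omega$. The law of the remaining variables is within $o(1)$ of $\mu$ in total variation, uniformly in the conditioning.
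\end{lemma}

\begin{proof}
In this proof expectations refer to the standard Gaussian law. Let $z_\eta$ be the partition function in $\Omega$, divided by its mean. Then $Z$ is proportional to a convex combination $\bar z$ of the $z_{\eta'}$, with weights fixed by the conditioning. The conditional law is $\mu$ reweighted by $1/\bar z$. It suffices to show that $z_\eta$ and $z_\eta/\bar z$ tend to $1$ in $L^1$.

The box $\Omega$ is free, and $z_\eta$ is the density $\rho$ for the set $U$ of outside vertices. By Lemma \ref{count}(ii), $z_\eta$ and $\bar z$ tend to $1$ in $L^1$. By Scheff\'e's lemma it remains to prove $\E[z_\eta/\bar z]\le1+o(1)$. Harris' inequality, convexity and gauge invariance give
\[
\E[z_\eta/\bar z]\le\E[1/\bar z]\le\E[1/z_\eta].
\]
So we only need uniform integrability of $1/z_\eta$. This follows from an argument of Talagrand \cite{Tal}.

The quantity $|\nabla\ln z_\eta|^2$ is $\beta^2\theta^2$ times the mean number of links on which two Gibbs samples agree. Its expectation is negligible by Lemma \ref{count}(ii) and (iii). The set $\mathcal A=\{z_\eta\ge\frac12,\ |\nabla\ln z_\eta|\le1\}$ thus has probability at least $\frac12$. Convexity gives $\ln z_\eta(J)\ge-\ln2-\operatorname{dist}(J,\mathcal A)$. Gaussian concentration of the distance then gives $\E z_\eta^{-2}=O(1)$.
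\end{proof}

For such a box containing the origin, Lemmas \ref{count}(iii) and \ref{quiet} imply
\begin{equation}\label{coll}
\E\sum_a\pi(\s_o=a\mid\s_{\Omega^c})^2=o(1).
\end{equation}
By (\ref{parts}) and Jensen's inequality, $\E h_e=o(1)$. The same argument applies at every higher temperature. The energy per site is therefore $-(2D\beta+o(1))\ln p$, and integration from $\beta=0$ gives the entropy stated in Section 2.

\section{Droplets}

I now prove the lower bounds. A \emph{droplet} at time $u$ is a connected component of $\{i:\s_i(u)\ne\s_i(0)\}$. The field $h$ refers to $\s=\s(0)$.

Let $A$ be a connected set with $|A|\le N:=(8\delta)^{-D}$. Write $\bar A$ for the set of links touching $A$, and $\partial A$ for those with exactly one end in $A$. We have $|\bar A|=D|A|+|\partial A|/2\le2D|A|$. The isoperimetric inequality $|\partial A|\ge2D|A|^{1-1/D}$ and the bound $D\beta^2\ge\frac12$ give $\delta|A|\le\beta^2|\partial A|/8$.

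Put $h(A)=\sum_{e\in\bar A}h_e$. Call $A$ \emph{soft} if $h(A)>\beta|\partial A|/16$, and \emph{hard} otherwise. Since $\E h_e=o(1)$, (G1) gives
\begin{equation}\label{soft}
P(A\text{ is soft})\le p^{-c|A|^{1-2/D}} .
\end{equation}

Let $Y_A(\s)$ be the sum of $\pi(\tau)/\pi(\s)$ over the configurations $\tau$ which differ from $\s$ exactly on $A$. By (G2),
\[
\E[Y_A\mid\s,h]\le p^{|A|-\beta^2|\bar A|+2\beta h(A)}
=p^{\delta|A|-\beta^2|\partial A|/2+2\beta h(A)} .
\]
If $A$ is hard this is at most $\eps_A^2$, where $\eps_A=p^{-\beta^2|\partial A|/8}$. Thus the probability that $A$ is hard and $Y_A>\eps_A$ is at most $\eps_A$.

For fixed $J$, let $\mathcal B_A$ be the set of $\tau$ which differ exactly on $A$ from some $\s'$ with $Y_A(\s')\le\eps_A$. Summing over $\s'$ shows that $\pi(\mathcal B_A)\le\eps_A$. Both $Y_A$ and $\mathcal B_A$ involve only the spins in $A$ and next to it. Hence, if $Y_A(\s)\le\eps_A$ and $A$ is a droplet at time $u$, then $\s(u)\in\mathcal B_A$. By stationarity, for $t\ge1$,
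\begin{align}
P(A\text{ is hard and is a droplet at time }t)&\le2\eps_A,\label{once}\\
P(A\text{ is hard and is a droplet at some time}\le t)&\le O(t)\,\eps_A.\label{ever}
\end{align}

Take $t$ to be a positive power of $p$. Freeze the spins outside a cube $\mathcal V$ of radius $r=\lceil4eDt\rceil$ about the origin; if the lattice is smaller, let $\mathcal V$ be the whole lattice. The measure $\pi$ remains stationary. The value of $\s_o(t)$ is affected only if successive updates occur along a path of length $r$ ending at $o$. This has probability at most $(2Dt)^r/r!=o(1)$. We have $|\mathcal V|\le C\min(t,L)^D$.

Call $A$ \emph{large} if $N/(2D+1)<|A|\le N$. An update merges at most $2D$ droplets and one site. So the first droplet with more than $N/(2D+1)$ sites is large. By (\ref{soft}) and (\ref{ever}), a large droplet appears by time $t$ with probability at most
\begin{equation}\label{large}
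O(|\mathcal V|)\,\big(p^{-c\delta^{2-D}}+t\,p^{-c\delta^{1-D}}\big).
\end{equation}
If none appears and $\s_o(t)\ne\s_o(0)$, the droplet of the origin is one of $O(1)$ possible sets. This has probability $o(1)$ by (\ref{soft}) and (\ref{once}). Hence $q(t)=1-o(1)$ whenever large droplets have probability $o(1)$.

For a small $c'$ depending on $D$, (\ref{large}) vanishes in the limit if $t=p^{c'\delta^{2-D}}$. It also does so if $t=p^{c'\delta^{1-D}}$ and $L\le p^{c'\delta^{2-D}}$. This proves the lower bound in (b), and in (a) for $D\ge3$.

For $D=2$ take $t=p^{c'\ln(1/\delta)}$. By (\ref{ever}), with probability $1-o(1)$ all the droplets up to time $t$ with $1/\delta\le|A|\le N$ are soft. For each of them the unit vector $v_A=\mathbf 1_{\bar A}/|\bar A|^{1/2}$ satisfies $h\cdot v_A\ge\beta/8$.

Follow the first large droplet backwards in time, passing at each update to the largest earlier droplet which meets it. Stop before the size falls below $1/\delta$. Consecutive droplets intersect, all have at most $N$ sites, and the size drops at most by a factor $5$ at each step. Let $j=\lfloor c\ln(1/\delta)\rfloor$, and consider a square of side $CjN$ centred on the large droplet. If the chain leaves the square, the square contains $j$ of its members with disjoint sets $\bar A$. If it does not, the square contains $j$ members whose sizes differ pairwise by a factor at least $25$.

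Since $v_A\cdot v_{A'}\le(2|A'|/|A|)^{1/2}$, in both cases these members satisfy $|\sum v_A|^2\le Cj$. By the Cauchy--Schwarz inequality, $\sum h_e^2\ge cj$ in the square. The norm of $h$ in a given square has mean $o(1)$, so by (G1) this has probability at most $p^{-cj}$. For small $c'$ the union bound over the $|\mathcal V|$ squares is $o(1)$. The lower bounds are proved.

\section{Mobile Defects}

This section is purely combinatorial. We use two properties of closed sets.

First, $s$ is submodular. If $U$ is closed in $G$, then for every $X$
\[
s(X)-s(X\cap U)\ge s(X\cup U)-s(U)\ge0,
\]
with strict inequality unless $X\subseteq U$. It follows that being closed is transitive, and that a subset of $U$ has the same deficiency in $U$ as in $G$.

Second, glue two diagrams $G_1$ and $G_2$ along a common subdiagram $U$, with no further identifications or edges. If $U$ is closed in $G_2$, then $G_1$ is closed in the result. Indeed $s(X)-s(G_1)=s(X\cap G_2)-s(U)$ for $X\supseteq G_1$.

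Now define the defect. Let
\[
\delta_k=2^k\delta,\qquad D\beta_k^2=1-\delta_k\quad(0\le k\le n),\qquad
R_k=\lceil1/\delta_{k-1}\rceil\quad(1\le k\le n),
\]
where $n$ is fixed by $\frac12<\delta_n\le1$. Note that $R_n\le4$. A \emph{tower} is a sequence of boxes $\Omega=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_n$ such that, for $k\ge1$, each side of $Q_k$ is $R_k$ or $R_k+1$. Its profile is $b_e=\beta_k$, where $k$ is the largest index for which $e$ touches $Q_k$. Lemma \ref{free} gives the following fact.
\begin{itemize}
\item[(F)] Every box contained in $Q_{k-1}$, with all sides at least $R_k$, is free.
\end{itemize}
Since $\beta-\beta_k\le C\delta_k$, the profile of a tower satisfies
\begin{equation}\label{W}
W:=\sum_e(\beta-b_e)^2\le C\sum_{k=1}^n\delta_k^{2-D}=:W_*,\qquad W_*\le C\Phi .
\end{equation}

A \emph{move} $(S,S')$ is a diagram made of the vertices and edges of two slices. It is specified by the set $A$ over which their vertices differ, and by the two profiles, which agree on links not touching $A$.

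A move has \emph{cost at most} $\gamma$ if it is a closed subset of a diagram which contains slices $S=S_0,S_1,\dots,S_r=S'$ such that:
\begin{itemize}
\item consecutive slices differ only over a cube of side $5$;
\item every $S_j$ has $\df(S_j)\le\gamma$ and $W(S_j)\le W_*$.
\end{itemize}
This notion is symmetric in $S$ and $S'$. Closedness ensures that the path can be found after both of its ends have been chosen. This is what allows paths to be combined, by the next two rules.

\begin{lemma}\label{tri}
Let a diagram be made of the vertices and edges of three slices $S,S',S''$. Call a vertex private if it belongs to only one of them. Suppose that, for each slice, the private vertices lie over a free set, and every edge with no private end also belongs to another of the slices. If $(S,S'')$ and $(S'',S')$ have cost at most $\gamma$, so has $(S,S')$.
\end{lemma}

\begin{proof}
By hypothesis the union of any two slices is a move, and it is closed in the union $G_0$ of all three. Let $G_1$ and $G_2$ be diagrams which realise the two given costs. Glue them to $G_0$ along the corresponding moves. By the two properties above, $G_0$, $G_1$ and $G_2$ are all closed in the result. So $S\cup S'$ is closed, and the slices of the two paths keep their deficiencies. Concatenate the paths.
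\end{proof}

\begin{lemma}\label{cool}
Let $(S,S')$ have cost at most $\gamma$. Raise $b_f$, not beyond $\beta$, on some edges of $S$ which are not in $S'$. If $\sum_fb_f^2$ increases by $\gamma'$, the new move has cost at most $\gamma+\gamma'$.
\end{lemma}

\begin{proof}
Use the same graph and path. The modified edges lie in $S\cup S'$, so this set remains closed. Each $s(X)$ decreases by an amount between $0$ and $\gamma'$, so deficiencies increase by at most $\gamma'$. No $W(S_j)$ increases.
\end{proof}

The central fact is that a box which contains a defect can be completely rearranged at low cost.

\begin{proposition}
Let $1\le k\le n$. Let two towers $Q,Q'$ agree in their boxes of index less than $k$, and let $A$ be a box with $Q_k\cup Q'_k\subseteq A\subseteq Q_{k-1}$. The move on $A$ between their profiles has cost at most
\[
\gamma_k=C\sum_{j=k}^n\delta_j^{2-D}.
\]
\end{proposition}

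\begin{proof}
We use downward induction on $k$, with $\gamma_{n+1}=0$. The boxes of index less than $k$ stay fixed throughout.

\emph{Step 1.} If $A=Q_k=Q_k'$, the cost is at most $\gamma_{k+1}$. For $k<n$ this is the induction hypothesis. For $k=n$ the sides of $A$ are at most $5$, so the move is itself a path. Both slices are closed in it by (F).

\emph{Step 2.} Suppose that $A=Q_k'$ is obtained by adding one layer to $Q_k$, and that all other boxes of the two towers agree. Start from the move on $A$ in which both slices have the profile of $Q'$. By Step 1 its cost is at most $\gamma_{k+1}$. In the first slice, raise $b_e$ from $\beta_k$ to $\beta_{k-1}$ on the links which touch $Q'_k$ but not $Q_k$. This produces the profile of $Q$. There are at most $2D(R_k+1)^{D-1}$ such links, and $\beta_{k-1}^2-\beta_k^2=\delta_{k-1}/D$. By Lemma \ref{cool} the cost is at most
\begin{equation}\label{pay}
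\gamma_{k+1}+2\delta_{k-1}(R_k+1)^{D-1}\le\gamma_k .
\end{equation}

\emph{Step 3.} For a given $A$, it is enough to prove the claim for one pair of towers.

To see this, note that the moves of Steps 1 and 2, and their reverses, connect any two towers whose $k$-th boxes lie in $A$. Indeed one can shift and reshape $Q_k$ inside $A$ by adding and removing layers. Before removing a layer, one uses Step 1 to put the inner boxes in the part which remains.

Let $(S,S'')$ be one of these moves, on a box $B\subseteq A$, and let $S'$ have its own vertices over $A$. The private vertices of $S,S'',S'$ lie over $B,B,A$. These sets are free by (F), so Lemma \ref{tri} applies. If $(S'',S')$ has cost at most $\gamma_k$, so has $(S,S')$. Repeating this, we can change the tower at either end at will.

\emph{Step 4.} We finish by induction on $|A|$. If all sides of $A$ are at most $R_k+1$, choose $Q_k=Q'_k=A$ and use Steps 1 and 3.

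Otherwise choose a direction in which the side of $A$ is at least $R_k+2$. Let $A_1$ and $A_2$ be obtained from $A$ by removing, respectively, the last and the first layer in that direction. Choose a tower with $Q_k\subseteq A_1\cap A_2$, and give its profile to three slices. The slices $S$ and $S'$ differ over $A$. The slice $S''$ agrees with $S$ outside $A_1$, agrees with $S'$ outside $A_2$, and has its own vertices over $A_1\cap A_2$.

The private vertices of $S,S'',S'$ lie over $A_1$, $A_1\cap A_2$ and $A_2$, which are free by (F). The condition on edges in Lemma \ref{tri} holds because the two removed layers are not adjacent. The moves $(S,S'')$ and $(S'',S')$ are on the smaller boxes $A_1$ and $A_2$, so they have cost at most $\gamma_k$. Lemma \ref{tri} and Step 3 conclude the proof.
\end{proof}

As a consequence, a defect can jump and leave no trace behind it. Let $\Lambda,\Lambda'\subset\Omega$ be disjoint, non adjacent cubes of side $R_1$, each of them the box $Q_1$ of a tower. Let $S$ be a slice with $b_e=\beta$ everywhere. Let $S^\Lambda$ agree with $S$ outside $\Lambda$, have new vertices over $\Lambda$, and carry the profile of the tower in $\Lambda$. Define $S^{\Lambda'}$ in the same way. Then
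\begin{equation}\label{jump}
\text{the move }(S^\Lambda,S^{\Lambda'})\text{ has cost at most }\gamma_1\le C\Phi .
\end{equation}
Indeed, add a third slice with its own vertices over all of $\Omega$ and with the profile of any tower. The private sets are $\Lambda\cup\Lambda'$, $\Lambda\cup\Lambda'$ and $\Omega$, all free. So (\ref{jump}) follows from Lemma \ref{tri} and the Proposition with $k=1$, $A=\Omega$. Note also that the move in (\ref{jump}) contains $S$ as a closed subset.

\section{The Characteristic Time}

It remains to turn paths into bounds on $q(t)$. For fixed $J$, let $g(\s)\in\mathbb R^p$ be the law of $\s_o(t)$ when the dynamics starts from $\s$. Then $q(t)=\E\,g_{\s_o}(\s)$, and the Euclidean norm of $g$ is at most one.

Let $\Lambda$ be a cube of side $R_1$ containing $o$. Suppose that a configuration $\omega$ is independent of $\s$ given $J$ and $\s_{\Lambda^c}$. Then (\ref{coll}) and the Cauchy--Schwarz inequality give
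\begin{equation}\label{forget}
\E\,g_{\s_o}(\omega)=o(1).
\end{equation}

Call a site \emph{tame} if all the entries on its links are at most $2\theta$ in absolute value. A given site is tame with probability $1-O(p^{-2})$. Call two configurations \emph{close} if they differ only at tame sites within one cube of side $5$. Let $\mathcal R_\eps$ be the set of $\s$ which are close to some $\s'$ with $|g(\s)-g(\s')|>\eps$. I claim that, for every $J$,
\begin{equation}\label{rough}
\pi(\mathcal R_\eps)\le\frac{p^{C_1}}{\eps^2t},\qquad C_1=C_1(D).
\end{equation}
Write $w$ for the transition rates. The spectral theorem gives
\[
\frac12\sum_{\s,\s'}\pi(\s)\,w(\s,\s')\,|g(\s)-g(\s')|^2\le\sup_{u\ge0}ue^{-2ut}\le\frac1t .
\]
A change of a tame spin has rate at least $p^{-C}$, and alters $\pi$ by a factor at most $p^C$. A close pair is joined by at most $5^D$ such changes. Each transition is used by at most $p^C$ pairs. Hence the sum of $\pi(\s)|g(\s)-g(\s')|^2$ over close pairs is at most $p^C/t$, which gives (\ref{rough}).

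\medskip\noindent\emph{Small samples.}
Obtain $\s'$ from $\s$ by redrawing the spins in $\Lambda$ from their conditional law. Let $\omega_j$ agree with $\s'$ on the first $j$ sites of $\Lambda$ in lexicographic order, and with $\s$ elsewhere. At most $C\delta^{1-D}$ links join these sites to the rest of $\Lambda$. If $\Lambda$ is tame, exchanging $\s$ and $\s'$ on these sites changes their joint probability by a factor at most $p^{C\delta^{1-D}}$. So the law of $\omega_j$ given $J$ is at most $p^{C\delta^{1-D}}\pi$.

Take $\eps=1/p$ and $t=p^{C'\delta^{1-D}}$, with $C'$ large. By (\ref{rough}), with probability $1-o(1)$ no $\omega_j$ is in $\mathcal R_\eps$, and then $|g(\s)-g(\s')|=o(1)$. Now (\ref{forget}) gives $q(t)=o(1)$. Part (b) is proved.

\medskip\noindent\emph{Large samples.}
Put
\[
K=p^{\gamma_1+W_*+3},\qquad m=\lceil(pK)^{1/2}\rceil .
\]
Along two coordinate directions, place an $m\times m$ array of cubes $\Lambda_x$ of side $R_1$, with period $2R_1$ and with $o\in\Lambda_0$. The array fits in the lattice when $L\ge p^{C\Phi}$. Put in each cube a translate of the same nested boxes $Q_1,\dots,Q_n$.

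Given $J$ and $\s$, draw configurations $\s^x$ independently. Each $\s^x$ equals $\s$ outside $\Lambda_x$. Inside, it has weight $\exp(\theta\sum_eb_eJ_e(\s^x))$, where $b$ is the profile of the tower. Thus $\s^x$ is $\s$ with a defect inserted at $x$.

For each bond $xy$ of the array, let $\Omega$ be the smallest box containing $\Lambda_x$ and $\Lambda_y$. Let $G$ be a diagram which realises (\ref{jump}). It does not depend on $p$, and up to a lattice symmetry there are only $O(1)$ such diagrams to choose.

Suppose that $\s^x$ and $\s^y$ differ from $\s$ at every site of their cubes. They then label the move. Extend this labelling to $G$, using the conditional law under $P_G$ given the labelling and $J$. The path of slices gives configurations $\omega_0=\s^x,\omega_1,\dots,\omega_r=\s^y$, all equal to $\s$ outside $\Omega$. If the supposition fails, say that there is a coincidence; keep the two ends and set the other $\omega_j$ equal to $\s$.

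Define
\[
\ell_j(\omega)=P(\omega_j=\omega\mid J)/\pi(\omega).
\]
By the Markov property of $\pi$, this ratio involves only the links touching $\Omega$ and the spins at their ends. Call the bond \emph{good} if there is no coincidence, all sites of $\Omega$ are tame, and $\ell_j(\omega_j)\le K$ for all $j$. Otherwise call it \emph{bad}.

\begin{lemma}\label{good}
Under the conditioning of Lemma \ref{quiet}, the bond is good with probability $1-o(1)$, uniformly.
\end{lemma}

\begin{proof}
By Lemma \ref{quiet} we may suppose that $(J,\s)$ has law $\mu$. Tameness then holds with probability $1-o(1)$, because the law of $J$ is close to the Gaussian one.

The configurations $\s$ and $\s^x$ are independent given $J$ and the spins outside $\Lambda_x$. By the Cauchy--Schwarz inequality and Lemma \ref{count}(iii), a coincidence has probability $o(1)$. Given $J$, $\s$ and the absence of a coincidence, $(\s^x,\s^y)$ has exactly its conditional law under the planted law of the move. The slice $S$ is closed in the move, and the move is closed in $G$. Two applications of Lemma \ref{count}(ii) show that the whole construction is within $o(1)$ of $P_G$ in total variation.

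Now $\ell_j$ is the density of the law of $(J,\omega_j)$ with respect to $\mu$. It is a product of three densities. Each of the following bounds holds with probability $1-o(1)$.
\begin{itemize}
\item The density with respect to the marginal of $P_G$ is at most $2$. This uses the general bound $\nu(d\nu/d\nu'>2)\le2\|\nu-\nu'\|_{\rm TV}$.
\item The density of that marginal with respect to $P_{S_j}$ is at most $p^{\gamma_1+1}$, by Lemma \ref{count}(i).
\item The density of $P_{S_j}$ with respect to $\mu$ is
\[
\prod_e\exp\big((b_e-\beta)\theta J_e(\omega_j)-(b_e^2-\beta^2)\theta^2/2\big).
\]
Under $P_G$ we have $J_e(\omega_j)/\theta\to b_e$ in probability. So this density is $p^{W(S_j)+o(1)}\le p^{W_*+1}$.
\end{itemize}
The product is at most $K$.
\end{proof}

Any $j$ bonds include at least $j/C$ whose boxes are disjoint and non adjacent. Applying Lemma \ref{good} to these in turn, the probability that all $j$ bonds are bad is at most $\kappa^j$, with $\kappa=o(1)$.

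Let $X$ be a uniform point of the array, independent of everything else. If $0$ and $X$ are not joined by good bonds, they are separated by a dual circuit, or a dual path with both ends on the border, made of bad bonds. If its length is $j$, it passes within distance $Cj$ of $0$ or of $X$, so there are at most $C^j$ choices. The Peierls sum is $o(1)$. Thus $0$ and $X$ are joined by good bonds with probability $1-o(1)$.

Take $\eps=1/(pm^2)$ and $t=p^{C_1+3}Km^6$. By the definition of $\ell_j$, the probability that a given bond is good and has $\omega_j\in\mathcal R_\eps$ is at most $K\,\E\,\pi(\mathcal R_\eps)$. There are $O(m^2)$ choices of the bond and of $j$. By (\ref{rough}) the union of these events has probability $O(1/p)$. Following a self avoiding path of good bonds, we obtain
\begin{equation}\label{travel}
|g(\s^X)-g(\s^0)|\le O(m^2)\,\eps=o(1)\quad\text{with probability }1-o(1).
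\end{equation}

Finally we show that the extra defect at $X$ cannot be detected, because the array already contains many. The law of $(J,\s^X)$ has density $m^{-2}\sum_x\ell^x(\s)$ with respect to that of $(J,\s)$, where $\ell^x(\omega)=P(\s^x=\omega\mid J)/\pi(\omega)$. Given $J$ and the spins outside all the cubes, the variables $\ell^x(\s)$ are independent and have mean one. By Lemma \ref{good},
\[
\E[\ell^x(\s);\,\ell^x(\s)>K]=P(\ell^x(\s^x)>K)=o(1).
\]
The truncated variables $\ell^x\mathbf 1(\ell^x\le K)$ have conditional variance at most $K$. Hence
\[
\E\Big|m^{-2}\sum_x\ell^x(\s)-1\Big|\le\sqrt K/m+o(1)=o(1).
\]
Moreover $\s^X_o=\s_o$ unless $X=0$. Together with (\ref{travel}) and (\ref{forget}), this gives
\[
q(t)=\E\,g_{\s_o}(\s^X)+o(1)=\E\,g_{\s_o}(\s^0)+o(1)=o(1).
\]
Since $t\le p^{C\Phi}$, the Theorem is proved. \qed

\section{Comparison with Real Glasses}

In three dimensions, with the volume sent to infinity before $p$, the result reads
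\begin{equation}
\exp\Big(\frac{c\ln p}{T-T_c}\Big)\le t_c\le\exp\Big(\frac{C\ln p}{T-T_c}\Big).
\end{equation}
Of the two laws compared in \cite{P}, this model therefore follows the traditional one. Since $\delta$ is the entropy per site in units of $\ln p$, the same bounds give the Adam--Gibbs relation \cite{AG}.

The usual route to the exponent one is the wetting argument of Kirkpatrick, Thirumalai and Wolynes \cite{KTW}, which reduces the surface term to $R^{D/2}$. No such reduction takes place here. The surface term is of order $R^{D-1}$, and part (b) shows that nucleation has the barrier (\ref{old}).

Both physical ingredients of the argument have been discussed before. Local fluctuations of the configurational entropy appear in \cite{XW,DSW}. Franz \cite{F2} pointed out that (\ref{old}) rests on a self averaging hypothesis, and that the exponent might change without it.\footnote{The power $D-2$ also occurs in \cite{F1}, for one of the static droplet solutions considered there.} Biroli and Bouchaud \cite{BB} proposed that relaxation spreads by facilitation from regions with unusually low barriers, and left a quantitative treatment as an open problem. The closest rigorous work is that of Hartarsky, Martinelli and Toninelli \cite{HMT} on the Fredrickson--Andersen model. I have taken from it the idea of a nested mobile droplet analysed by bisection. That model has kinetic constraints and a product equilibrium measure, whereas here all the barriers come from the Hamiltonian.

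The Theorem has definite limits. It determines $\Delta$ up to constant factors. It concerns Gaussian matrices, and I have not proved it for the permutation matrices of \cite{P}. Most importantly, $p_0$ grows as $T$ approaches $T_c$, so the limit $T\to T_c$ at fixed $p$ is not covered. In that limit one would also have to control the pinning of a defect by the fluctuations of its surroundings. Whether real fragile glasses relax by this mechanism remains open.

\end{document}
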